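\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\per}{\operatorname{per}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NPpoly}{\mathsf{NP/poly}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PsP}{\mathsf{P}^{\#\mathsf{P}}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\VPbar}{\overline{\mathsf{VP}}}

\title{Lower Bounds for Adaptive Data-compression\\ of Weighted Counting Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A \emph{Turing compactor} for a weighted counting problem is a polynomial-time algorithm, in the unit-cost arithmetic model, that may consult an oracle adaptively. The number of values passed in each call, its \emph{size}, must be bounded in terms of the parameter $k$. This is a counting analogue of Turing kernelization, for which the composition method gives lower bounds only when the number of calls is sublinear. We prove lower bounds for any polynomial number of calls. Unless $\coNP\subseteq\NPpoly$, the $k\times k$ permanent has no Turing compactor of size $O(k^{2-\varepsilon})$, and weighted \textsc{\#$d$-Hitting Set} has none of size $O(k^{d-\varepsilon})$. Both exponents are optimal. Under the same hypothesis, no polynomial size suffices for the weighted counting of exact covers, of connected vertex covers, or of paths in subcubic planar graphs. If $\VNP\not\subseteq\VPbar$, all these bounds hold even when the oracle evaluates arbitrary smooth real functions. The results concern algorithms whose number of steps does not depend on the magnitude of the weights.
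\end{abstract}

\section{Introduction}

A preprocessing algorithm may replace an instance by one small instance, or it may solve the instance by asking many small questions. The limits of the first kind of preprocessing are well understood, while finding a comparable theory for the second is a central problem of kernelization. In this paper we give such a theory for weighted counting problems in the arithmetic model. Our main result is a general criterion that excludes adaptive data-compression, with tight exponents, under the hypothesis commonly used for ordinary kernels.

\subsection{General context}

\paragraph{Lower bounds for kernels.}
The composition method~\cite{BDFH,FS,Drucker} excludes polynomial kernels for many problems, unless $\coNP\subseteq\NPpoly$. Dell and van Melkebeek~\cite{DvM} made it quantitative. They proved, for example, that \textsc{$d$-Hitting Set} cannot be compressed to $O(k^{d-\varepsilon})$ bits. For deterministic kernels, Fomin and Golovach~\cite{FG} recently weakened the hypothesis to $\mathsf{NP}\neq\coNP$.

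\paragraph{Turing kernels.}
A polynomial Turing kernel solves a problem in polynomial time using oracle queries of size $k^{O(1)}$. Some problems to which the composition method applies do have such kernels, among them \textsc{$k$-Path} on planar graphs~\cite{Jansen}. The method fails here because a composition of $t$ instances can be solved with $t$ small queries. Its known extensions therefore restrict the total length of the queries~\cite{DvM}, or allow only $O(|I|^{1-\varepsilon})$ queries on an instance $I$~\cite{FHH}. Unconditional separations are known for problems built by diagonalization~\cite{WBT}. For natural problems, the main evidence is hardness for the class $\mathsf{WK}[1]$ of Hermelin, Kratsch, So{\l}tys, Wahlstr\"om, and Wu~\cite{HKSWW}. They conjectured that such problems have no polynomial Turing kernels. This conjecture is not known to follow from a classical hypothesis.

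\paragraph{Compression of counting problems.}
Following work of Thurley~\cite{Thurley}, Kim, Serna, and Thilikos~\cite{KST} formalized \emph{compactors}. A compactor condenses an instance, in polynomial time, to a few numbers and some combinatorial data, from which an extractor recovers the count. Working with unit-cost arithmetic, they showed that $O(k^2)$ numbers suffice for all MSOL-expressible, treewidth modulable problems on graphs excluding a topological minor. They asked whether this extends to larger graph classes, and whether the lower bounds for kernels have counting counterparts. Lokshtanov, Misra, Saurabh, and Zehavi~\cite{LMSZ} gave composition-based lower bounds for counting compressions that make one query. Bl\"aser and Engels~\cite{BE} defined kernels for families of polynomials.

\subsection{Our results}

\paragraph{Weighted counting problems.}
An instance $I$ of a \emph{weighted counting problem} has a parameter $\kappa(I)$, at most $|I|$ \emph{items}, and a family of sets of items, called \emph{solutions}. Given a weight $x_a$ for each item $a$, the task is to evaluate
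\[
F_I(x)=\sum_{A\text{ a solution of }I}\ \prod_{a\in A}x_a .
\]
The length $|I|$ does not include the weights.

\paragraph{Turing compactors.}
An \emph{arithmetic algorithm} is a Turing machine with additional registers that hold rational numbers, initially the weights. In one step it may make an ordinary move, load $0$ or $1$, compare two registers, or apply one of $+,-,\times,\div$. It may also \emph{call the oracle}: it writes a string $J$, names registers $y_1,\dots,y_a$, and receives $g_J(y_1,\dots,y_a)$ in a register. The arity $a\le |J|$ is determined by $J$.

We require only the following of the oracle. For each $J$ there are finitely many integer polynomials, with degrees and coefficient bit-lengths at most $2^{|J|^{O(1)}}$, such that at every point $g_J$ agrees with one of them. Thus $g_J$ may be the polynomial $F_J$ of any weighted counting problem. It may also be any $0/1$-valued function, computable or not.

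A \emph{Turing compactor of size $s$} is an arithmetic algorithm that computes $F_I(x)$ for all non-negative integer weights in $|I|^{O(1)}$ steps, and passes at most $s(\kappa(I))$ registers in each call. The strings $J$ are not charged to the size. The compactor of~\cite{KST}, with its dynamic programming summing products of vertex weights, is an example of size $O(k^2)$ with a single call. Rounding is not among our operations, since together with unit-cost multiplication it puts all of $\mathsf{PSPACE}$ in polynomial time~\cite{BMS}.

\paragraph{The problems.}
We consider the following problems, where $d\geq 2$ is fixed.
\begin{center}\small
\begin{tabular}{llll}
\hline
Problem & Solutions & Items & Parameter\\ \hline
\textsc{Permanent} & perfect matchings of $K_{k,k}$ & edges & $k$\\
\textsc{\#$d$-Hitting Set} & $k$-sets meeting all given sets of size $\le d$ & vertices & $k$\\
\textsc{\#Exact Cover} & subfamilies partitioning the universe $U$ & sets & $|U|$\\
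\textsc{\#Clique} & cliques of $G$ with $k$ vertices & vertices & $k\lceil\log |V(G)|\rceil$\\
\textsc{\#Connected Vertex Cover} & connected vertex covers of size $k$ & vertices & $k$\\
\textsc{\#Path} & paths with $k$ edges & edges & $k$\\ \hline
\end{tabular}
\end{center}
For an MSOL-formula $\phi$ and a graph class $\mathcal G$, the solutions of $\Pi_{\phi,\mathcal G}$ are the sets $A\subseteq V(G)$ with $|A|=k$ and $(G,A)\models\phi$, where $G\in\mathcal G$ and $k$ is the parameter. As in~\cite{KST}, this problem is \emph{treewidth modulable} if, whenever a solution exists, deleting $O(k)$ suitable vertices from $G$ leaves a graph of bounded treewidth.

\begin{theorem}\label{thm:main}
Unless $\PsP\subseteq\NPpoly$, and in particular unless $\coNP\subseteq\NPpoly$, the following hold for every $\varepsilon>0$.
\begin{enumerate}
\item \textsc{Permanent} has no Turing compactor of size $O(k^{2-\varepsilon})$.
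\item \textsc{\#$d$-Hitting Set} has no Turing compactor of size $O(k^{d-\varepsilon})$.
\item \textsc{\#Exact Cover}, \textsc{\#Clique}, and \textsc{\#Connected Vertex Cover} have no Turing compactors of polynomial size. Neither does \textsc{\#Path} on planar graphs of maximum degree three.
\item Some treewidth modulable problem $\Pi_{\phi,\mathcal G}$, where $\mathcal G$ has bounded expansion, has no Turing compactor of polynomial size.
\end{enumerate}
\end{theorem}

The first two bounds are tight, as one call of size $k^2$, respectively $O(k^d)$, suffices. So adaptivity and polynomially many calls do not improve these exponents. The decision versions of the first three problems in item~3 are $\mathsf{WK}[1]$-complete~\cite{HKSWW}. Item~4 shows that the weighted form of the meta-theorem of~\cite{KST} does not extend to classes of bounded expansion, even with many calls.

\paragraph{Smooth oracles.}
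In a \emph{smooth Turing compactor} the registers hold real numbers. Each $g_J$ may be any real function whose graph is covered by the graphs of countably many $C^\infty$ functions with open domains. This includes arbitrary real constants, roots, exponentials, and rounding. For each $I$, the output must be correct on some non-empty open set of real weight vectors.

\begin{theorem}\label{thm:smooth}
Unless $\VNP\subseteq\VPbar$ over $\CC$, items 1--4 of Theorem~\ref{thm:main} hold for smooth Turing compactors.
\end{theorem}

Here $\VPbar$ is the closure of Valiant's class $\VP$; see Section~\ref{sec:prelim}. Calls of arity zero can supply the description of any circuit, so we obtain the following.

\begin{corollary}
If the $k\times k$ permanent has polynomial-size circuits whose gates are arbitrary smooth functions of at most $k^{2-\varepsilon}$ real arguments, then the permanent is in $\VPbar$.
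\end{corollary}

The hypothesis of Theorem~\ref{thm:smooth} is close to necessary: if $\VP=\VNP$, then \textsc{Permanent} has a smooth Turing compactor of size zero. Also, smoothness cannot be replaced by continuity. By the Kolmogorov--Arnold theorem (see~\cite{Vitushkin}), polynomially many continuous oracles of arity one compute every $F_I$ on the unit cube.

\paragraph{Scope.}
The proofs use the weights, and they use the independence of the number of steps from the magnitude of the weights. They do not settle the conjecture of~\cite{HKSWW} for unweighted decision problems. They establish its arithmetic counting counterpart. We are not aware of earlier lower bounds for these problems that allow an arbitrary polynomial number of adaptive calls and rest on either of our hypotheses.

\subsection{Outline of the proofs}

Instead of composing independent instances, we pack $N^r$ small permanents into one instance of length $N^{O(1)}$, where the exponent does not depend on the constant $r$. The matrices overlap according to a Nisan--Wigderson design~\cite{NW}. Their permanents appear as the coefficients of a polynomial $H$ of degree $r$ in $rN$ auxiliary weights.

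Suppose that $H$ is computed with $N^c$ calls of size about $N^{1-\varepsilon}$. By the chain rule, the derivatives of order $r$ of the output are determined by the derivatives of order at most $r$ of the individual calls. There are about $N^{c+(1-\varepsilon)r}$ of the latter, which is far below $N^r$ once $r$ is large. Hence the list of all $N^r$ permanents lies in the image of an efficiently computable map with few inputs (Section~\ref{sec:maps}). Counting Taylor coefficients in this way goes back to the work on Hilbert's thirteenth problem (see~\cite{Vitushkin}). Viewing circuits as the image of a polynomial map is the approach of Raz~\cite{Raz}.

In Section~\ref{sec:recover} we show that such a map makes the permanent easy. Both proofs follow the reconstruction scheme of~\cite{NW}, which was applied to nondeterministic tests in~\cite{KvM} and to arithmetic circuits in~\cite{KI}. The first adds the random self-reduction of the permanent~\cite{Lipton} and the use of an average as advice~\cite{FF,BT}. The second adapts the perturbed Newton iteration of B\"urgisser~\cite{Bur04} to a hypersurface for which we have an efficient parametrization but no efficient equation. Section~\ref{sec:bounds} derives the general criterion and applies it.

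\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and logarithms have base two. The coefficient of $t^j$ in a Laurent polynomial $A$ is denoted by $[t^j]A$. Polynomials and rational functions over finite fields are formal objects.

\subsection{Circuits and protocols}

A family $(f_n)$ of complex polynomials, of polynomially bounded degree and number of variables, is in $\VPbar$ if each $f_n$ is a coefficientwise limit of polynomials of degree at most $\deg f_n$ that have arithmetic circuits of size $n^{O(1)}$. We use the standard fact that truncating a polynomial to degree $n$ increases its circuit size by a factor $O(n^2)$.

\begin{proposition}[Valiant~\cite{Val1,Val2}]\label{prop:val}
The permanent of $0/1$ matrices is $\#\mathsf P$-hard under polynomial-time Turing reductions. Over $\CC$, the permanent is $\VNP$-complete under projections.
\end{proposition}

\begin{proposition}[Goldwasser and Sipser~\cite{GS}]\label{prop:gs}
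There is an Arthur--Merlin protocol with the following property. Given a Boolean circuit accepting a set $\Omega$ and a positive integer $K$ in binary, Merlin can make Arthur accept with probability at least $0.9$ if $|\Omega|\ge K$, and with probability at most $0.1$ if $|\Omega|\le K/2$.
\end{proposition}

Recall that a language with a polynomial-time Arthur--Merlin protocol using polynomial advice is in $\NPpoly$.

\subsection{Skeletons and networks}

\paragraph{Skeletons.}
A \emph{skeleton} is the wiring of a circuit. It consists of $m$ inputs followed by a sequence of gates. Each gate has a list of earlier nodes as its arguments, and the last gate is the output. The \emph{fan-in} is the maximum length of these lists. A \emph{labelling} over a field $\K$ assigns to each gate a formal power series in its arguments, with zero constant term. On inputs $z_1,\dots,z_m$, a labelled skeleton outputs a series in $\K[[z]]$.

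Let $F$ be a rational function defined at $a\in\K^m$ or, if $\K=\R$, a function smooth near $a$. A skeleton \emph{fits $F$ at $a$} if, for some labelling, it outputs the Taylor series of $F(a+z)-F(a)$. It \emph{fits $F$ everywhere} if it does so at every $a\in\K^m$. The labelling may depend on $a$ arbitrarily.

Taylor series compose. Hence plugging together skeletons that fit given functions at the appropriate points yields a skeleton that fits their composition. In particular, the wiring of a straight-line program fits its output at $a$, provided that each instruction is smooth, or rational and defined, at the values it receives on input $a$.

\paragraph{Networks.}
A \emph{network} is a connected loopless plane multigraph $\Gamma=(V,E)$ with at least two edges. Let $E(v)$ be the set of edges incident to $v$. Each vertex $v$ has a \emph{table} of variables $y_{v,\sigma}$, for $\sigma\in\{0,1\}^{E(v)}$, and we set
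\[
Z_\Gamma(y)=\sum_{\sigma\in\{0,1\}^E}\ \prod_{v\in V}y_{v,\sigma|_{E(v)}} .
\]

\section{From compactors to polynomial maps}\label{sec:maps}

We first remove the branching of a compactor, obtaining one skeleton that serves all weights.

\begin{lemma}\label{lem:interp}
Let $F\in\K[x_1,\dots,x_m]$ have degree at most $D$, where $D\geq1$. Suppose that a skeleton with $S$ gates and fan-in at most $s$, where $s\ge2$, fits $F$ at every point of a set $U$. Suppose also that either
\begin{enumerate}
\item[(i)] $\K=\R$ and $U$ is non-empty and open, or
\item[(ii)] $U=\{a\mid \Delta(a)\neq0\}$ for a non-zero polynomial $\Delta$, and $|\K|>\deg\Delta+D$.
\end{enumerate}
Then a skeleton with at most $(D+1)(S+1)$ gates and fan-in at most $s$ fits $F$ everywhere.
\end{lemma}

\begin{proof}
In both cases $U$ is non-empty, and a line that meets $U$ contains at least $D+1$ points of $U$. So for each $a$ there are a vector $b$ and distinct $\lambda_0,\dots,\lambda_D$ with $a+\lambda_jb\in U$. Lagrange interpolation gives scalars $c_j$ with
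\[
F(a+z)=\sum_{j=0}^D c_jF(a+\lambda_jb+z).
\]
Take $D+1$ copies of the skeleton on the same inputs, and $D$ binary gates that form a linear combination of their outputs. This wiring does not depend on $a$, and it fits $F$ at $a$.
\end{proof}

\begin{lemma}\label{lem:skeleton}
Suppose that a problem has a Turing compactor of size $s$. There is a constant $c$ such that, for every instance $I$ and every integer $B\ge\max\{|I|,2\}$, there are a prime $P$ with $B<\log P\le B^c$ and a skeleton that fits $F_I$ everywhere over $\F_P$. The skeleton has at most $B^c$ gates and fan-in at most $\max\{2,s(\kappa(I))\}$. For a smooth Turing compactor, such a skeleton exists over $\R$.
\end{lemma}

\begin{proof}
Fix $I$, with $m$ items. For a run on weights $x$, record the sequence of instructions that write to registers. Replace each oracle call by one of the polynomials, or smooth functions, that gives its value in this run. The result is a straight-line program of length $|I|^{O(1)}$ whose value at $x$ is $F_I(x)$.

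In the smooth case only countably many programs arise. By Baire's theorem, one of them arises from a set $X$ of weights that is dense in some open ball. This program defines a smooth function on an open set containing $X$. By continuity it equals $F_I$ on the intersection of that open set with the ball. Lemma~\ref{lem:interp}(i) completes this case.

In the other case only finitely many programs arise. As $\mathbb N^m$ is Zariski dense, one of them arises from a Zariski dense set of weights. Run over $\mathbb Q(x)$, this program never divides by zero and outputs $F_I$. It remains to reduce it modulo a prime.

Write the value of instruction $j$ as a quotient $A_j/C_j$ of integer polynomials, without cancelling. Inputs have denominator $1$. A division gives $(A_1C_2)/(C_1A_2)$. A polynomial instruction of degree at most $D$, with arguments $A_1/C_1,\dots,A_a/C_a$, is given the denominator $\prod_iC_i^D$.

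Let the \emph{height} of a polynomial be the maximum of $1$, its degree, and the logarithm of the sum of the absolute values of its coefficients. Height is subadditive under products. We can take $D=2^{|I|^{O(1)}}$ to bound the heights of all polynomial instructions. Such an instruction multiplies the largest height so far by at most $(a+1)D$, and a division at most doubles it. Therefore the non-zero polynomial $\Delta=\prod_jC_j$ has height $2^{|I|^{O(1)}}$.

A non-zero coefficient of $\Delta$ has at most $2^{|I|^{O(1)}}$ prime divisors. By Chebyshev's bounds, some prime $P>2^B+\deg\Delta+|I|$ with $\log P\le B^{O(1)}$ does not divide it. At a point $a\in\F_P^m$ with $\Delta(a)\ne0$, the program reduced modulo $P$ does not divide by zero. Its output is still $F_I$, because the last numerator and denominator satisfy $A_j=C_jF_I$ over $\mathbb Z$. Its wiring thus fits $F_I$ at $a$, and Lemma~\ref{lem:interp}(ii) applies.
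\end{proof}

The proof needs only one correct run for each weight vector. Hence all our lower bounds also hold for randomized algorithms.

\paragraph{Packing many permanents.}
Fix integers $r\ge1$ and $e\geq 2$. Let $n$ be a power of two, and put $N=n^e$ and $M=N^r$. We identify $[N]$ with $\F_n^e$, so that each $z\in[N]^r$ is the coefficient vector of a univariate polynomial $p_z$ over $\F_n$ of degree less than $re$. Take variables $x_{a,b,c}$ for $a,b,c\in\F_n$, and define
\[
X_z=\big(x_{a,p_z(a),c}\big)_{a,c\in\F_n},\qquad T_z(x)=\per X_z,\qquad T=(T_z)_{z\in[N]^r}.
\]
Two distinct polynomials $p_z$ agree at fewer than $re$ points. So two distinct matrices $X_z$ share fewer than $re$ rows, and no other variables. This gives the following property.
\begin{quote}
$(\ast)$ If the variables outside $X_z$ are fixed, then each $T_{z'}$ with $z'\ne z$ becomes a polynomial of degree less than $re$ in the entries of $X_z$. In particular it has $n^{O(1)}$ monomials.
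\end{quote}
With further variables $u_{i,j}$, for $i\in[r]$ and $j\in[N]$, we set
\[
H(u,x)=\sum_{z\in[N]^r}u_{1,z_1}\cdots u_{r,z_r}\,T_z(x).
\]

\begin{lemma}\label{lem:map}
Suppose that a skeleton with $S$ gates and fan-in $s$ fits $H$ everywhere over $\K$. Then there are $q\le S(s+1)^r$ and a polynomial map $\Phi:\K^q\to\K^M$, with an arithmetic circuit of size $O_r(qM)$, whose image contains $T(x)$ for every $x\in\K^{n^3}$.
\end{lemma}

\begin{proof}
Label each gate by a polynomial of degree at most $r$ with zero constant term and indeterminate coefficients. Let $w$ be the vector of all these coefficients. It has at most $S(s+1)^r$ entries. Feed the variables $u$ to the $u$-inputs and $0$ to the $x$-inputs. Define $\Phi_z(w)$ as the coefficient of $u_{1,z_1}\cdots u_{r,z_r}$ in the output.

To compute $\Phi_z$, set the other $u$-variables to zero and evaluate the skeleton modulo the squares of the remaining $r$ variables. This ring has dimension $2^r$, so $O_r(q)$ operations suffice.

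Given $x$, take a labelling that fits $H$ at $(0,x)$. On the above inputs it outputs $H(u,x)-H(0,x)=H(u,x)$. All intermediate values have zero constant term, so terms of degree greater than $r$ in the labels do not affect the terms of degree $r$ in the output. Truncating the labels gives a vector $w$ with $\Phi(w)=T(x)$.
\end{proof}

\section{Recovering the permanent}\label{sec:recover}

In this section $r$ and $e$ are fixed, so $M=n^{O(1)}$. We number the coordinates of $T$ and $\Phi$, and the matrices $X_z$, by $1,\dots,M$. Since a matrix can be padded with an identity block, it suffices to treat permanents whose order is a large power of two.

\begin{lemma}\label{lem:boolean}
Suppose that for every large power of two $n$ there are a prime $P>n!$ and a map $\Phi:\F_P^q\to\F_P^M$, with an arithmetic circuit of size $n^{O(1)}$, such that the image of $\Phi$ contains that of $T$ and
\[
q\log P\le \frac{M}{4(n+1)} .
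\]
Then $\PsP\subseteq\NPpoly$.
\end{lemma}

\begin{proof}
Put $L=q\log P$. For $x\in\F_P^{n^3}$ and $0\le i\le M$, let
\[
W_i(x)=\{w\in\F_P^q\mid \Phi_j(w)=T_j(x)\text{ for all }j\le i\}.
\]
These sets decrease with $i$, we have $|W_0(x)|=2^L$, and $W_M(x)\neq\emptyset$. Hence the non-negative numbers $\log(|W_{i-1}(x)|/|W_i(x)|)$, for $i\in[M]$, sum to at most $L$. For some $i$, the $i$-th of them has mean at most $L/M$ over a uniform $x$. Fix the variables outside $X_i$ so that this remains true for a uniform value $Y$ of $X_i$. Write $W(Y)$ and $W^+(Y)$ for the resulting sets $W_{i-1}$ and $W_i$. Then
\begin{equation}\label{eq:loss}
\mathbb E_Y\log\frac{|W(Y)|}{|W^+(Y)|}\le\frac1{4(n+1)},\qquad
W^+(Y)=\{w\in W(Y)\mid\Phi_i(w)=\per Y\}\neq\emptyset .
\end{equation}
By $(\ast)$, a Boolean circuit of size $n^{O(1)}$ decides, given $Y$ and $w$, whether $w\in W(Y)$.

There are constants $c_1,\dots,c_{n+1}\in\F_P$ with $\per Y=\sum_{\lambda=1}^{n+1}c_\lambda\per(Y+\lambda R)$ for all $n\times n$ matrices $Y$ and $R$. For $v\in\F_P$ define
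\[
\Omega_v(Y,R)=\Big\{(w_\lambda)_\lambda\in\prod_{\lambda=1}^{n+1}W(Y+\lambda R)\ \Big|\ \sum_\lambda c_\lambda\Phi_i(w_\lambda)=v\Big\}.
\]
Membership in this set also has polynomial-size circuits. Fix any $Y$, let $R$ be uniform, and consider the random variables
\[
\alpha=\sum_\lambda\log|W(Y+\lambda R)|,\qquad
\beta=\sum_\lambda\log\frac{|W(Y+\lambda R)|}{|W^+(Y+\lambda R)|}.
\]
Both take values between $0$ and $(n+1)L$. Each $Y+\lambda R$ is uniform. So $\mu=\mathbb E\alpha$ does not depend on $Y$, and $\mathbb E\beta\le1/4$ by~\eqref{eq:loss}.

\begin{claim}\label{cl:gap}
If $v=\per Y$, then $|\Omega_v(Y,R)|\ge2^{\alpha-\beta}$. Otherwise $|\Omega_v(Y,R)|\le2^{\alpha+\beta-2}$.
\end{claim}

\noindent\emph{Proof of claim:}
The set $\prod_\lambda W^+(Y+\lambda R)$ has $2^{\alpha-\beta}$ elements. It is contained in $\Omega_v(Y,R)$ in the first case, and disjoint from it in the second. In the second case $|\Omega_v(Y,R)|\le2^\alpha(1-2^{-\beta})$, and we apply the inequality $1-1/\xi\le\xi/4$ to $\xi=2^\beta$.\hfill$\diamond$
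\medskip

We have $\mathbb E(\alpha-\beta)\ge\mu-1/4$ and $\mathbb E(\alpha+\beta-2)\le\mu-7/4$. Take independent uniform matrices $R_1,\dots,R_h$. By Chebyshev's inequality, for a suitable $h=n^{O(1)}$, both sample means are within $1/4$ of their expectations with probability at least $0.99$. In that event, Claim~\ref{cl:gap} shows that $\Omega=\prod_{j\in[h]}\Omega_v(Y,R_j)$ satisfies
\[
|\Omega|\ge2^{h(\mu-1/2)}\ \text{ if } v=\per Y,\qquad
|\Omega|\le2^{h(\mu-3/2)}\ \text{ otherwise}.
\]
On input $(Y,v)$, Arthur publicly chooses $R_1,\dots,R_h$ and runs the protocol of Proposition~\ref{prop:gs} on $\Omega$, with $K=\lceil2^{h(\mu-1/2)}\rceil$. The prime, the circuits, and $K$ depend only on $n$, and they form the advice. Thus the statement $\per Y=v$ can be verified in $\NPpoly$.

As $P>n!$, this verifies the exact permanent of a $0/1$ matrix. By Proposition~\ref{prop:val}, the oracle answers of any $\PsP$ computation can then be guessed and verified.
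\end{proof}

\begin{lemma}\label{lem:border}
Suppose that for every large power of two $n$ there is a map $\Phi:\CC^q\to\CC^M$, with $q<M$ and an arithmetic circuit of size $n^{O(1)}$, whose image contains $T(x)$ for every real $x$. Then $\VNP\subseteq\VPbar$.
\end{lemma}

\begin{proof}
The coordinates of $\Phi$ are algebraically dependent. After renumbering, let $\Phi_1,\dots,\Phi_h$ be a minimal dependent set. The Zariski closure of the image of $(\Phi_1,\dots,\Phi_h)$ is a hypersurface $V=\{A=0\}$ with $A$ irreducible. The polynomial $A(T_1,\dots,T_h)$ vanishes at all real points, so it is zero. As $T_1$ is not constant, $h\ge2$.

Let $i$ be least such that $A(T_1,\dots,T_i,y_{i+1},\dots,y_h)$ is the zero polynomial. Fix $y_{i+1},\dots,y_h$ and the variables outside $Y=X_i$ so that $A(T_1,\dots,T_{i-1},y_i,\dots,y_h)$ stays non-zero. From now on we write $A(y',y)$, where $y$ is the $i$-th argument and $y'\in\CC^{h-1}$ collects the others. By $(\ast)$ we have found a polynomial map $\tau(Y)$, with a circuit of size $n^{O(1)}$, such that $A(\tau(Y),y)$ is non-zero and vanishes at $y=\per Y$. Hence
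\begin{equation}\label{eq:root}
A(\tau(Y),y)=(y-\per Y)^{\mu}\,C(Y,y),\qquad \mu\ge1,\qquad C(Y,\per Y)\not\equiv0 .
\end{equation}

Put $\Psi=(\Phi_j)_{j\in[h]\setminus\{i\}}$ and $\varphi=\Phi_i$. The coordinates of $\Psi$ are algebraically independent, so its Jacobian has generic rank $h-1$. We fix all but $h-1$ of the inputs of $(\Psi,\varphi)$ so that the Jacobian determinant of $\Psi$ is a non-zero polynomial. Call $w\in\CC^{h-1}$ \emph{regular} if this determinant does not vanish at $w$.

\begin{claim}\label{cl:good}
There is a non-zero polynomial $\Delta(y')$ with the following property. If $\Delta(y')\ne0$, then $A(y',\cdot)$ has degree $\deg_yA$ and only simple roots, and each root $y$ satisfies $(y',y)=(\Psi(w),\varphi(w))$ for some regular $w$.
\end{claim}

\noindent\emph{Proof of claim:}
The image of the regular points is a constructible subset of $V$ of dimension $h-1$. As $V$ is irreducible, the rest of $V$ has dimension at most $h-2$. So some non-zero polynomial in $y'$ vanishes on the projection of the rest. Multiply it by the leading coefficient and the discriminant of $A$ with respect to $y$. These are non-zero, because $A$ is irreducible and, by minimality, involves $y$.\hfill$\diamond$
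\medskip

The polynomial $\Delta(\tau(Y))$ may be zero, so we perturb $\tau$. Choose $b$ with $\Delta(\tau(0)+b)\ne0$, and write $\Delta(\tau(Y)+\eta b)=\eta^\nu D(Y,\eta)$ with $D(Y,0)\not\equiv0$. Choose $Y_0$ with $D(Y_0,0)\ne0$ and $C(Y_0,\per Y_0)\ne0$. There are a closed polydisc $U$ centred at $Y_0$ and a number $\rho_0>0$ such that $D(Y,\eta)\ne0$ and $C(Y,y)\neq0$ whenever $Y\in U$, $|\eta|\le\rho_0$, and $|y-\per Y|\le\rho_0$.

Let $0<\rho\le\rho_0$. By~\eqref{eq:root}, compactness, and Rouch\'e's theorem, there is an $\eta$ with $0<|\eta|\le\rho_0$ such that, for every $Y\in U$, the polynomial $A(\tau(Y)+\eta b,\cdot)$ has no root on the circle $|y-\per Y|=\rho$ and has $\mu$ roots inside it. By Claim~\ref{cl:good}, and since $U$ is simply connected, its roots are holomorphic functions of $Y\in U$. Let $\zeta$ be one that lies inside the circle at $Y_0$. It cannot cross the circle, so $|\zeta(Y)-\per Y|<\rho$ throughout $U$. By Cauchy's estimates, the Taylor polynomial of degree $n$ of $\zeta$ at $Y_0$ tends to $\per Y$ as $\rho\to0$.

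It remains to bound the circuit size of this Taylor polynomial independently of $\rho$. Claim~\ref{cl:good} gives a regular $w_0$ with $\Psi(w_0)=\tau(Y_0)+\eta b$ and $\varphi(w_0)=\zeta(Y_0)$. Let $w(Y)$ be the local holomorphic solution of $\Psi(w)=\tau(Y)+\eta b$ with $w(Y_0)=w_0$. Then $\varphi(w(Y))$ is a root of $A(\tau(Y)+\eta b,\cdot)$. As the roots are simple, it equals $\zeta(Y)$ near $Y_0$. Let $J$ be the Jacobian matrix of $\Psi$ at $w_0$, and define
\[
w_{j+1}=w_j-J^{-1}\big(\Psi(w_j)-\tau(Y)-\eta b\big).
\]
Let $\mathfrak m$ be the ideal of power series in $Y-Y_0$ with zero constant term. If $w_j\equiv w$ modulo $\mathfrak m^{j+1}$, then $\Psi(w_j)-\Psi(w)\equiv J(w_j-w)$, and hence $w_{j+1}\equiv w$, modulo $\mathfrak m^{j+2}$. So $\varphi(w_n)\equiv\zeta$ modulo $\mathfrak m^{n+1}$.

Each of the $n$ iterations adds $n^{O(1)}$ gates, and the final truncation costs a factor $O(n^2)$. Thus the permanent is in $\VPbar$, and Proposition~\ref{prop:val} completes the proof.
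\end{proof}

\section{The lower bounds}\label{sec:bounds}

\subsection{A general criterion}

\begin{lemma}\label{lem:network}
For fixed $r$ and $e$ and every large power of two $n$, there is a network $\Gamma$, with at most $n^7$ edges and maximum degree $\log N$, such that $H$ is obtained from $Z_\Gamma$ by replacing each variable by $0$, $1$, or a variable of $H$.
\end{lemma}

\begin{proof}
For each $i\in[r]$ take a vertex with $\log N$ edges, whose bits encode $z_i\in[N]$, and give it the table $(u_{i,z_i})$. For each $a\in\F_n$ take a vertex with $2\log n$ edges, whose bits encode $(b_a,c_a)\in\F_n^2$, and give it the table $(x_{a,b_a,c_a})$. These edges are the inputs of a Boolean circuit that checks that $b_a=p_z(a)$ for every $a$ and that the $c_a$ are distinct. Such a circuit needs $O(ren\log^2n+n^2\log n)$ gates.

Represent each gate, and each duplication of a wire, by a vertex of degree at most three whose $0/1$ table accepts exactly the correct values. End the output wire in a vertex that accepts only $1$. An assignment to the input edges has exactly one accepted extension if it passes the check, and none otherwise. So the sum over all assignments is $H$.

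For large $n$, this connected multigraph has at most $n^3$ edges. Draw it with $O(n^6)$ crossings, each between two distinct edges. Replace each crossing by a vertex of degree four whose table requires opposite edges to carry equal bits.
\end{proof}

Let $\delta\ge0$. A weighted counting problem \emph{$\delta$-simulates networks} if there is an integer $c\ge1$ with the following property. For every network $\Gamma$, with $m$ edges and maximum degree $\ell$, there is an instance $I$ such that
\begin{equation}\label{eq:sim}
|I|\le(m2^\ell)^c,\qquad \kappa(I)\le m^c\,2^{\delta\ell},\qquad
Z_\Gamma(y)=[t^j]\,F_I\big((t^{j_a}\rho_a(y))_a\big).
\end{equation}
Here $j$ and the $j_a$ are integers, with $|j_a|\le(m2^\ell)^c$. Each $\rho_a$ is a constant in $\{0,\pm1,\pm\frac12\}$, a product of distinct variables, or the inverse of a variable.

\begin{theorem}\label{thm:criterion}
Let $\Pi$ be a problem that $\delta$-simulates networks, and let $\gamma\geq 0$ satisfy $\gamma\delta<1$. If $\Pi$ has a Turing compactor of size $O(k^\gamma)$, then $\PsP\subseteq\NPpoly$. If it has a smooth Turing compactor of this size, then $\VNP\subseteq\VPbar$.
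\end{theorem}

\begin{proof}
Put $\varepsilon=(1-\gamma\delta)/3$, and fix $e\ge7$ with $7c\gamma\le\varepsilon e$. The constant $r$ is chosen below, and $n$ is a power of two that is large in terms of all constants. Take $\Gamma$ from Lemma~\ref{lem:network} and $I$ from~\eqref{eq:sim}. As $m\le n^7\le N=2^\ell$, we have
\[
|I|\le B:=N^{2c}\qquad\text{and}\qquad\kappa(I)^\gamma\le n^{7c\gamma}N^{\gamma\delta}\le N^{1-2\varepsilon}.
\]
Lemma~\ref{lem:skeleton} gives a skeleton with $B^{O(1)}$ gates that fits $F_I$ everywhere over $\K$. Here $\K=\R$ in the smooth case, and otherwise $\K=\F_P$ with $B<\log P\le B^{O(1)}$. The fan-in is at most some $s\geq 2$ with $s+1\le N^{1-\varepsilon}$.

The identity in~\eqref{eq:sim} has coefficients in $\mathbb Z[\frac12]$, so it holds over $\K$. All exponents of $t$ in it have absolute value at most $B^2$. Interpolating at $2B^2+1$ non-zero values of $t$ expresses $Z_\Gamma(y)$ as a linear combination of values of $F_I$. Their arguments are computed from $y$ by multiplications and divisions, which are defined whenever no coordinate of $y$ is zero. We obtain a skeleton with $B^{O(1)}$ gates and fan-in at most $s$ that fits $Z_\Gamma$ at all such $y$. Lemma~\ref{lem:interp}(ii) turns it into one that fits $Z_\Gamma$ everywhere. Substituting as in Lemma~\ref{lem:network} gives one that fits $H$ everywhere.

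The number of gates of this last skeleton, and $\log P$, are at most $N^{c'}$. The constant $c'$ depends on $c$ and on the compactor, but \emph{not on $r$}. We may therefore choose $r$ with $\varepsilon r\ge2c'+1$. Lemma~\ref{lem:map} then gives a map $\Phi$, with a circuit of size $n^{O(1)}$, whose number of inputs is
\[
q\le N^{c'+(1-\varepsilon)r}\le M/N^{c'+1}.
\]
In the smooth case Lemma~\ref{lem:border} applies. In the other case $P>2^B>n!$ and $q\log P\le M/N\le M/(4(n+1))$, so Lemma~\ref{lem:boolean} applies.
\end{proof}

\subsection{Simulating networks}

In the next four lemmata, $\Gamma=(V,E)$ is a network with $m$ edges and maximum degree $\ell$. Note that $|V|\le m+1$ and $\ell\le m$. Unspecified weights are $1$, and all constructed instances have length $(m2^\ell)^{O(1)}$.

\begin{lemma}\label{lem:per}
\textsc{Permanent} $\frac12$-simulates networks.
\end{lemma}

\begin{proof}
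We view the permanent as the total weight of the cycle covers of a weighted digraph, where a missing arc is a zero entry. We use a coupling gadget of the kind introduced by Valiant (see~\cite[Chapter~2]{Bur00}). To \emph{couple} two arcs, subdivide them by new vertices $1$ and $2$; the first half of each arc keeps its weight and its name. Add a vertex $3$, and put arcs on $\{1,2,3\}$ with the weight matrix
\[
\begin{pmatrix}-1&-1&1\\ \frac12&\frac12&-\frac12\\ 1&1&1\end{pmatrix}.
\]
This matrix has permanent $1$. Deleting one of the first two rows and one of the first two columns leaves permanent $0$. Deleting both of these rows and both of these columns leaves $1$. A cycle cover enters the gadget as often as it leaves it. So, for every fixed choice of the arcs outside, the gadget contributes a factor $1$ if both subdivided arcs are fully used or both are unused, and a factor $0$ otherwise. Couplings can therefore be imposed one after another, each at the cost of three vertices.

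A \emph{chooser} is an acyclic digraph with a source and a sink, together with an arc from the sink to the source and a loop at every other vertex. Its cycle covers correspond to its source--sink paths.

For each $v\in V$, split $E(v)$ into parts $E_1$ and $E_2$ of size at most $\lceil\ell/2\rceil$. The \emph{main chooser} of $v$ has the paths
\[
\text{source}\to\alpha\to\beta\to\text{sink},\qquad \alpha\in\{0,1\}^{E_1},\ \beta\in\{0,1\}^{E_2},
\]
where the arc $\alpha\to\beta$ has weight $y_{v,\alpha\beta}$. For each $f\in E_1$, add a separate chooser with the paths $\text{source}\to b\to\alpha\to\text{sink}$, where $b\in\{0,1\}$ and $\alpha_f=b$. For every $\alpha$, couple its arc $\alpha\to\text{sink}$ with the arc $\text{source}\to\alpha$ of the main chooser. Do the same for each $f\in E_2$, using the arcs $\beta\to\text{sink}$ of the main chooser. Finally, for each edge of $\Gamma$, couple the arcs $\text{source}\to1$ of its two choosers.

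The cycle covers that satisfy all couplings correspond to the assignments in $\{0,1\}^E$. So the permanent is $Z_\Gamma$. The digraph has $O(m2^{\ell/2})$ vertices.
\end{proof}

\begin{lemma}\label{lem:hs}
\textsc{\#$d$-Hitting Set} $\frac1d$-simulates networks.
\end{lemma}

\begin{proof}
Split each $E(v)$ into $d$ possibly empty parts of size at most $\lceil\ell/d\rceil$. For the $i$-th part create a class $C_{v,i}$ of \emph{hubs}, one for each assignment of bits to that part. Every hub has weight $t$. Two hubs form a hyperedge if they lie in the same class, or if they give different bits to the same edge of $\Gamma$.

For each $\sigma=(\alpha_1,\dots,\alpha_d)\in C_{v,1}\times\dots\times C_{v,d}$, create a \emph{cell} of weight $1/y_{v,\sigma}$. A \emph{line} of $v$ is specified by a choice of $\alpha_1,\dots,\alpha_{d-1}$ or by a choice of $\alpha_2,\dots,\alpha_d$, and it contains the cells that extend this choice. For each line $\Lambda$, create a \emph{line vertex} of weight $\prod_{\sigma\in \Lambda}y_{v,\sigma}$. The $d-1$ hubs that specify $\Lambda$ form a hyperedge with each cell of $\Lambda$, and one with its line vertex. Put
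\[
j=\sum_{v,i}\big(|C_{v,i}|-1\big),\qquad k=j+\sum_v\big(|C_{v,1}|+|C_{v,d}|+1\big)=O(m2^{\ell/d}).
\]

A hitting set omits at most one hub from each class. If it contains exactly $j$ hubs, then it omits exactly one from each class, and the omitted hubs define an assignment $\sigma\in\{0,1\}^E$. The remaining hyperedges are hit if and only if, for each $v$, the set contains the cells and the line vertices of the two lines through $\sigma|_{E(v)}$. These two lines share exactly one cell. So they force $|C_{v,1}|+|C_{v,d}|+1$ vertices, whose weights multiply to $y_{v,\sigma|_{E(v)}}$. This exhausts the budget $k$, and hence $[t^j]F_I=Z_\Gamma$.
\end{proof}

\begin{lemma}\label{lem:cover}
\textsc{\#Exact Cover}, \textsc{\#Clique}, and \textsc{\#Connected Vertex Cover} $0$-simulate networks. So does a treewidth modulable problem $\Pi_{\phi,\mathcal G}$ where $\mathcal G$ has bounded expansion.
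\end{lemma}

\begin{proof}
The first three constructions are standard; compare~\cite{DLS,HKSWW}. In each construction, a pair $(v,\sigma)$ with $\sigma\in\{0,1\}^{E(v)}$ is represented by an item of weight $y_{v,\sigma}$, and $F_I=Z_\Gamma$.

For \textsc{\#Clique}, join $(v,\sigma)$ to $(v',\sigma')$ if $v\ne v'$ and the two assignments agree on common edges. Put $k=|V|$. The parameter is $O(m^2)$.

For \textsc{\#Exact Cover}, orient $\Gamma$ and put $U=V\cup(E\times\{0,1\})$. The set of $(v,\sigma)$ contains $v$, the element $(f,\sigma_f)$ for each edge $f$ leaving $v$, and the element $(f,1-\sigma_f)$ for each edge $f$ entering $v$. A choice of one set for each $v$ covers $U$ if and only if the two ends of every edge agree, and then the cover is exact.

For \textsc{\#Connected Vertex Cover}, take the incidence graph of this set system and add a root adjacent to all sets. Attach a leaf to the root and to each element, and put $k=1+|U|+|V|$. A connected vertex cover contains the root, all elements, and a family of sets that covers $U$. The budget leaves exactly one set for each $v$. Conversely, every such cover of $U$ gives a solution.

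For the last statement, take the incidence graph again, say with $h$ vertices, and subdivide each edge $h$ times. Attach a triangle at each element and a leaf at each set. Let $\mathcal G$ be the class of the resulting graphs. For each fixed depth, all but finitely many of them have only $2$-degenerate shallow minors of that depth. So $\mathcal G$ has bounded expansion. The attachments make elements and sets definable in MSOL. Let $\phi$ state that $G-A$ is a forest, that $A$ consists of all elements and some sets, and that each element is joined to exactly one set of $A$ by a path whose inner vertices have degree two. The first condition makes the problem treewidth modulable, and on $\mathcal G$ it follows from the second. For $k=|U|+|V|$, the solutions correspond to the exact covers.
\end{proof}

\begin{lemma}\label{lem:path}
\textsc{\#Path} on planar graphs of maximum degree three $0$-simulates networks.
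\end{lemma}

\begin{proof}
Draw a small disc $D_v$ around each vertex of $\Gamma$. Choose a spanning tree, and shorten every other edge at one end, so that it stops inside the disc without reaching the vertex. The result is a plane tree. Let $C$ be the simple closed curve that bounds a thin neighbourhood of it. Outside the discs, $C$ consists of two \emph{strands} along each edge of $\Gamma$. Inside $D_v$, it pairs the $2\deg(v)$ ends of strands by disjoint arcs.

We first build a graph with crossings. Replace each strand by two parallel edges, its \emph{rails}, labelled $0$ and $1$. They end in $4\deg(v)$ \emph{terminals} on the boundary of each $D_v$. Inside $D_v$, make each terminal the root of its own copy of a complete binary tree of depth $\deg(v)$, whose leaves are indexed by $\{0,1\}^{E(v)}$. Draw these copies side by side, as one bundle.

At each branching of the bundle, draw the edges so that every left branch crosses every right branch once or twice, with no other crossings. To do so, pass from the order $L_1R_1L_2R_2\cdots$ to $L_1L_2\cdots R_1R_2\cdots$, and then to $R_1R_2\cdots L_1L_2\cdots$. At leaf $\sigma$, consider, for each strand along an edge $f\in E(v)$, the copy belonging to its rail $\sigma_f$. Join the leaves of these copies in pairs, as $C$ pairs the strands in $D_v$. This needs no crossings. Give one of the joining edges the weight $y_{v,\sigma}$.

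Finally, delete the two rails of one strand. At each end of that strand, join the two terminals to a new vertex, and attach a pendant edge to this vertex. Call a path \emph{legal} if it contains both pendant edges and no two edges that cross.

\begin{claim}\label{cl:legal}
The total weight of the legal paths is $Z_\Gamma$.
\end{claim}

\noindent\emph{Proof of claim:}
A legal path never uses both a left and a right branch of the same branching. So whenever it enters $D_v$, it descends to a leaf, takes a joining edge, and returns to a terminal of the paired strand. Moreover, all its visits to $D_v$ use the same leaf $\sigma_v$. It therefore follows $C$ from one end of the deleted strand to the other, and traverses every remaining strand. On a strand along an edge $f$ with ends $v$ and $v'$, its rail has the label $\sigma_v(f)$ and also the label $\sigma_{v'}(f)$. Every edge has a remaining strand, so the $\sigma_v$ form an assignment in $\{0,1\}^E$. Conversely, each assignment gives exactly one legal path, of weight $\prod_vy_{v,\sigma_v}$.\hfill$\diamond$
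\medskip

We remove the crossings with a variant of the exclusive-or gadget of~\cite{GJT}. Replace each crossing by a ladder with sides $a_1a_2a_3$ and $b_1b_2b_3$ and rungs $a_ib_i$. One of the crossing edges is attached at $a_1$ and $b_3$, the other at $b_1$ and $a_3$. The graph is now planar, with maximum degree three. The only paths inside a ladder that use all three rungs are the two \emph{zigzags} $a_1b_1b_2a_2a_3b_3$ and $b_1a_1a_2b_2b_3a_3$. Legal paths correspond to the paths that contain both pendant edges and meet each ladder in one zigzag or not at all. Subdivide the branches so that, traversed by zigzags, they all have the same length $O(\ell)$. Then all these paths have the same length $k=O(m\ell^2)$.

Multiply the weight of each rung by $t^{-2}$. For each ladder, multiply the weights of the four edges leaving it by $t^3$. Give the two pendant edges the weight $t^{-13}$. Consider an arbitrary path. If a ladder contains no end of the path, then the path uses $0$, $2$, or $4$ of the edges leaving it. The ladder then contributes a non-negative amount to the exponent of $t$, and it contributes zero exactly when the path avoids it or meets it in one zigzag. A ladder that contains an end contributes at least $-6$.

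So a path that misses a pendant edge has exponent at least $-25$. A path that contains both has no end in a ladder, and has exponent $-26$ exactly when it corresponds to a legal path. By Claim~\ref{cl:legal}, $[t^{-26}]F_I=Z_\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:smooth}]
We may assume $\varepsilon<1$. Apply Theorem~\ref{thm:criterion} to Lemma~\ref{lem:per} with $\gamma=2-\varepsilon$, to Lemma~\ref{lem:hs} with $\gamma=d-\varepsilon$, and to Lemmata~\ref{lem:cover} and~\ref{lem:path} with arbitrary $\gamma$.
\end{proof}

We finally check that the exponents in items 1 and 2 are attained. For \textsc{Permanent}, pass the whole matrix. For \textsc{\#$d$-Hitting Set}, use the classical sunflower rule, which replaces a sunflower with $k+1$ petals by its core. It preserves all hitting sets of size at most $k$ and leaves $O(k^d)$ hyperedges. Pass the weights of their $O(k^d)$ vertices, together with the first $k$ elementary symmetric polynomials of the other weights. Then $F_I$ is an integer polynomial in these numbers, and one call evaluates it.

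\section{Conclusions}

Theorem~\ref{thm:criterion} does for Turing compactors what composition does for kernels. To exclude size $O(k^{1/\delta-\varepsilon})$, it is enough to show that a problem can hold tables of $N$ weights at a cost of about $N^{\delta}$ in the parameter. The argument is insensitive to the number of calls because that number enters the count of Taylor coefficients only linearly, while the size of the calls is raised to the power $r$.

Two questions remain. The first is whether $\VPbar$ can be replaced by $\VP$ in Theorem~\ref{thm:smooth}. The lower bound for \textsc{Permanent} would then be equivalent to Valiant's conjecture. The closure enters only through the perturbation in Lemma~\ref{lem:border}. The second is whether some substitute for Lemma~\ref{lem:map} exists for unweighted problems, where derivatives are not available. This is what the present method lacks in order to address the conjecture of~\cite{HKSWW} itself.

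\end{document}
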